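\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lmm}[subsection]{Lemma}
\newtheorem{cnj}[subsection]{Conjecture}
\newtheorem{crl}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\aff}{\mathbf{A}}
\newcommand{\Fl}{\mathbf{F}_{\ell}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Swan}{Swan}

\title{From Bloch's formula to Milnor numbers: a short proof}
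\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection{}\label{setting}
Fix a henselian discrete valuation ring $A$ whose residue field $k$ is
algebraically closed, and a prime $\ell$ invertible in $A$. Write $s$ for the
closed point of $S=\Spec A$ and $\bar\eta$ for a geometric generic point.
By an \emph{isolated singularity} of relative dimension $n\geq0$ we mean a pair
$(X,x)$, where $X$ is a regular scheme, flat, separated and of finite type over
$S$, of pure relative dimension $n$, and $x$ is a closed point of $X_s$ such that
$X-\{x\}$ is smooth over $S$. Its Milnor number is
\[
\mu(X/S,x)=\length\,\underline{\Ext}^1(\Omega^1_{X/S},\OO_X)_x .
\]
Let $\Phi_X$ be the complex of vanishing cycles of $X/S$ with coefficients in
$\Fl$. The total dimension $\dimtot=\dim+\Swan$ of a Galois representation is
extended to complexes by alternating sums. The following statement is due to
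Deligne \cite[XVI, 1.9]{SGA7}.

\begin{cnj}[Deligne--Milnor]\label{DM}
Every isolated singularity $(X,x)$ of relative dimension $n$ satisfies
\[
\mu(X/S,x)=(-1)^n\dimtot\,(\Phi_X)_x .
\]
\end{cnj}

Deligne settled the cases of equal characteristic, of relative dimension zero
and of ordinary quadratic points. Beraldo and Pippi \cite{BP1,BP2} have since
given a proof in general, using dg-categories of singularities, their traces and
their $\ell$-adic realizations.

\subsection{}\label{global}
Now let $Y$ be a regular scheme, proper and flat over $S$, of pure relative
dimension $n$ and with smooth generic fibre. Put
\[
\Art(Y/S)=\dimtot\RG(Y_s,\Phi_Y)
=\chi(Y_{\bar\eta})-\chi(Y_s)+\Swan\RG(Y_{\bar\eta},\Fl).
\]
Bloch \cite{Bloch} compares this integer with a localized Chern class
${c_{n+1}}^Y_{Y_s}(\Omega^1_{Y/S})\in\mathrm{CH}_0(Y_s)$. Its definition, in the
case we need, is recalled in \ref{graph}.

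\begin{cnj}[Bloch]\label{B}
For $Y$ as in \ref{global},
\[
\Art(Y/S)=(-1)^n\deg{c_{n+1}}^Y_{Y_s}(\Omega^1_{Y/S}).
\]
\end{cnj}

Among the established cases are $n=1$ \cite{Bloch}, the case where the reduced
special fibre has normal crossings \cite{KS}, and the geometric case for
projective morphisms \cite{Saito}.

The purpose of this note is to give a short proof of the following theorem of
Orgogozo~\cite{Org}.

\begin{thm}\label{main}
Conjecture \ref{B} implies Conjecture \ref{DM}. More precisely, to obtain
\ref{DM} over $S$ in relative dimension $n$, it is enough to know \ref{B} for
hypersurfaces of $\PP^{n+1}_S$ with exactly one non-smooth point.
\end{thm}

Bloch's theorem on curves then gives, as in \cite{Org}:

\begin{crl}
Conjecture \ref{DM} holds for $n=1$.
\end{crl}

\subsection{}
The plan is Orgogozo's: identify Bloch's class with the Milnor number, and
transplant the singularity to a projective scheme that has no other. Each step
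is carried out here by more elementary means.

\begin{itemize}
\item In \cite{Org} the Chern class is computed through a formula of T.~Saito,
derived exterior powers, Quillen's d\'ecalage isomorphism and Koszul duality.
We read it off from its definition: the cycle produced by the graph construction
is $\mu$ times a projective space (\ref{chern}).

\item In \cite{Org} the finite determinacy of the singularity is obtained by
completing $S$, running an infinite sequence of approximations, and applying
Artin's approximation theorem. We apply Hensel's lemma once, over $S$ itself
(\ref{jet}).

\item In \cite{Org} the projective model is a complete intersection, and its
smoothness rests on the codimension of determinantal varieties. Our model has a
single equation, so the conditions to be counted are linear (\ref{bertini}).
\end{itemize}

No result of \cite{Org}, \cite{BP1} or \cite{BP2} is used. Besides standard facts
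on regular local rings, henselizations and blow-ups, we need only the local
acyclicity of smooth morphisms.

\subsection{Credits}
The tools are classical, and the contribution of this note is the shorter route.
Over the complex numbers, the realization of an isolated singularity on a
projective hypersurface is found in Brieskorn \cite[\S1.1]{Bri}. The choice of
perturbing in two consecutive high degrees is taken from \cite{Org}. The
substitution used in \ref{jet} is the one that proves Tougeron's implicit
function theorem \cite{Tou}; see also \cite[\S5]{Artin}. That $X$ is locally a
hypersurface is well known \cite{KS,Org}. The equality \ref{chern} is proved by
other means in \cite{Org}, following Illusie and T.~Saito; for the relation of
Bloch's class to Fulton's localized top Chern class and to discriminants, see
Eriksson \cite{Eri}.

\section{The Milnor number and the localized Chern class}

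Let $(X,x)$ be an isolated singularity of relative dimension $n$. If $X/S$ is
smooth at $x$, both sides of \ref{DM} are zero. We exclude this case from now on,
and put $r=n+1$ and $\mu=\mu(X/S,x)$.

\subsection{A local equation}\label{local}
Let $(R,\mm)$ be the henselization of $\OO_{X,x}$, and let $(P,\nn)$ be the
henselization of $A[t]=A[t_1,\dots,t_r]$ at the origin of the special fibre.
These are regular local rings with residue field $k$, of dimensions $r$ and
$r+1$. Call $\tau\in R^r$ a \emph{coordinate system} if its entries generate
$\mm$. The substitution $t\mapsto\tau$ then extends to a local $A$-homomorphism
$P\to R$, written $g\mapsto g(\tau)$.

\begin{lmm}\label{equation}
For every coordinate system $\tau$, this homomorphism is surjective. Its kernel
$I$ is not contained in $\nn^2$, and any element of $I$ outside $\nn^2$
generates $I$.
\end{lmm}

\begin{proof}
The $\tau_i$ define a morphism from an \'etale neighbourhood of $x$ to
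$\aff^r_S$, which is unramified at $x$. An unramified morphism is locally a
closed immersion followed by an \'etale morphism \cite[18.4.7]{EGA}, so $P\to R$
is surjective. Since $\mm/\mm^2=\nn/(\nn^2+I)$ has dimension $r$ and $\nn/\nn^2$
has dimension $r+1$, we have $I\not\subset\nn^2$. If $g\in I$ is not in $\nn^2$,
then $P/(g)$ is regular, hence a domain, of dimension $r$. Its quotient $R$ has
the same dimension, so $P/(g)=R$.
\end{proof}

\subsection{The Jacobian ideal}\label{jacobian}
Fix a coordinate system $\tau$ and a generator $f\notin\nn^2$ of the
corresponding kernel. The derivations $\partial/\partial t_i$ extend to $P$,
which is ind-\'etale over $A[t]$. Let $J\subset R$ be the ideal generated by the
entries of the gradient $\nabla f(\tau)$. There is an exact sequence
\[
0\longrightarrow R\xrightarrow{\ \nabla f(\tau)\ }R^r\longrightarrow
\Omega^1_{R/A}\longrightarrow0 ;
\]
the first map is injective because $R$ is a domain and $\Omega^1_{R/A}$ has
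generic rank $r-1$. Henselization is flat and preserves lengths, so
\begin{equation}\label{mu}
\mu=\length\Ext^1_R(\Omega^1_{R/A},R)=\length R/J .
\end{equation}
In particular $\mu$ depends only on the $A$-algebra $R$. It is finite because
$X-\{x\}$ is smooth over $S$, and it is at least $1$ because $X/S$ is not smooth
at $x$. Therefore
\begin{equation}\label{powers}
\mm^{\mu}\subset J\subset\mm .
\end{equation}

\subsection{The graph construction}\label{graph}
Let $(Y,y)$ be an isolated singularity, not smooth at $y$, such that $Y$ is a
hypersurface of $\PP^r_S$. Write its conormal sequence as
\[
0\longrightarrow L\xrightarrow{\ \delta\ }E\longrightarrow\Omega^1_{Y/S}
\longrightarrow0,
\]
where $L$ is invertible and $E=\Omega^1_{\PP^r_S/S}|_Y$ has rank $r$. Away from
$y$, the map $\delta$ is the inclusion of a subbundle.

Bloch's class is defined by applying the graph construction to this resolution
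(\cite[\S1]{Bloch}, adapting \cite[\S18.1]{Fulton}), as follows. Let
$q\colon Q\to Y$ be the bundle of lines in $L\oplus E$, with tautological
subbundle $\OO(-1)$. The graphs of the maps $\lambda\delta$, for
$\lambda\in\aff^1$, embed $Y\times\aff^1$ in $Q\times\aff^1$. Let $W$ be the
closure of the image in $Q\times\PP^1$, and let $W_\infty\subset Q$ be its fibre
at $\lambda=\infty$. Over $Y-\{y\}$, this fibre is the section of $q$ given by
the line $\delta(L)\subset E$; let $\widetilde Y$ be the closure of that section.
The cycle $\gamma=[W_\infty]-[\widetilde Y]$ lies over $y$, and by definition
\begin{equation}\label{def}
{c_r}^Y_{Y_s}(\Omega^1_{Y/S})=q_*\bigl(c_r(q^*E-\OO(-1))\cap\gamma\bigr).
\end{equation}

\begin{prp}\label{chern}
In the situation of \ref{graph}, one has
$\deg{c_r}^Y_{Y_s}(\Omega^1_{Y/S})=\mu(Y/S,y)$.
\end{prp}

\begin{proof}
Trivialize $L$ and $E$ on a neighbourhood $Y'$ of $y$, and write
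$\delta=(a_1,\dots,a_r)$. The subscheme $Z$ defined by the $a_i$ is supported at
$y$, and $\OO_Z\simeq\underline{\Ext}^1(\Omega^1_{Y/S},\OO_Y)$ has length
$\mu(Y/S,y)$. As $\OO_{Y,y}$ is regular of dimension $r$, the $a_i$ form a
regular sequence in it.

Put $u=1/\lambda$. The graph of $\lambda\delta$ is the point
\[
(w_0:w_1:\dots:w_r)=(u:a_1:\dots:a_r).
\]
Hence, over $Y'\times\aff^1_u$, the scheme $W$ is the blow-up of the ideal
$(u,a_1,\dots,a_r)$. This sequence is regular, so the exceptional divisor is
$\PP^r_Z$. On the chart $w_0\neq0$ the exceptional divisor has equation $u=0$,
and thus coincides with $W_\infty$. It follows that the whole fibre
$q^{-1}(y)=\PP^r_k$ is a component of $W_\infty$, with multiplicity
$\length\OO_Z$. In other words,
\[
\gamma=\mu(Y/S,y)\,[\PP^r_k].
\]
On this fibre $q^*E$ is trivial, so $c(q^*E-\OO(-1))=(1-h)^{-1}$, where $h$ is
the hyperplane class. The term of codimension $r$ is $h^r$, which has degree $1$.
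Now apply \eqref{def}.
\end{proof}

\section{Compactification by a hypersurface}

We keep the notation of \ref{local} and \ref{jacobian}. This section proves:

\begin{prp}\label{model}
There is an isolated singularity $(Y,y)$ such that $Y$ is a hypersurface of
degree $2\mu+2$ in $\PP^r_S$ and the henselization of $\OO_{Y,y}$ is
$A$-isomorphic to $R$.
\end{prp}

We first show that the terms of high order of $f$ can be changed freely
(\ref{jet}), and then use this freedom to avoid all other singular points
(\ref{bertini}).

\begin{lmm}[Finite determinacy]\label{jet}
If $g\in A[t]$ satisfies $g\equiv f\pmod{\nn^{2\mu+1}}$, then $P/(g)$ and $R$ are
isomorphic $A$-algebras.
\end{lmm}

\begin{proof}
Like $f$, the element $g$ is not in $\nn^2$. By \ref{equation}, it is enough to
find a coordinate system $\tau'$ with $g(\tau')=0$.

Let $v=\nabla g(\tau)$, a column vector. It is congruent to $\nabla f(\tau)$
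modulo $\mm^{2\mu}$, and $\mm^{2\mu}\subset\mm J$ by \eqref{powers}. By
Nakayama's lemma, the entries of $v$ generate $J$. Moreover
$g(\tau)=(g-f)(\tau)$ lies in $\mm^{2\mu+1}\subset\mm J^2$. We can therefore
write $g(\tau)=v\tr Hv$, where $H$ is an $r\times r$ matrix with entries in
$\mm$.

Expand $g$ in new variables $z=(z_1,\dots,z_r)$:
\[
g(\tau+z)=g(\tau)+v\tr z+z\tr B(z)\,z .
\]
Here $B(z)$ is a matrix with entries in $R[z]$; it exists because each monomial
of degree at least $2$ is divisible by some $z_iz_j$. Substituting $z=Uv$, for an
unknown $r\times r$ matrix $U$, gives
\[
g(\tau+Uv)=v\tr\bigl(H+U+U\tr B(Uv)\,U\bigr)v .
\]
Consider
\[
H+U+U\tr B(Uv)\,U=0
\]
as a system of $r^2$ polynomial equations over $R$ in the $r^2$ entries of $U$.
Modulo $\mm$ it has the solution $U=0$, at which its Jacobian matrix is the
identity. Since $R$ is henselian, this solution lifts to a solution $U$ with
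entries in $\mm$ \cite[18.5.17]{EGA}. Then $\tau'=\tau+Uv$ satisfies
$g(\tau')=0$. It is a coordinate system because
$\tau'\equiv\tau\pmod{\mm^2}$.
\end{proof}

Let $T_0,\dots,T_r$ be homogeneous coordinates on $\PP^r$, and let
$y=(1:0:\dots:0)\in\PP^r_k$.

\begin{lmm}\label{bertini}
Let $F$ be a form of degree $d\geq1$ over $k$, and let $V$ be the space of forms
of degree $d$ over $k$ that have degree at most $1$ in $T_0$. There is $C\in V$
such that $F+C$ vanishes to order $\geq2$ at no closed point of $\PP^r_k-\{y\}$.
\end{lmm}

\begin{proof}
A closed point $p\neq y$ lies in a chart $T_i\neq0$ with $i\geq1$. The forms
$T_i^{d-1}T_j$, for $0\leq j\leq r$, belong to $V$, and on this chart they become
the constant $1$ and the $r$ affine coordinates. So the value and the first
derivatives at $p$ of an element of $V$ can be prescribed at will. The $C$ for
which $F+C$ vanishes to order $\geq2$ at $p$ thus form an affine subspace of
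codimension $r+1$ in $V$. The closed subset of $(\PP^r_k-\{y\})\times V$ formed by
all such pairs $(p,C)$ has dimension at most $r+\dim V-(r+1)<\dim V$. Its image
in $V$ is not dense, and therefore misses a $k$-point.
\end{proof}

\subsection{Proof of Proposition \ref{model}}
Put $d=2\mu+2$. The map $A[t]\to P/\nn^{2\mu+1}$ is surjective and kills the
monomials of degree $>2\mu$. Choose $f_0\in A[t]$ of degree at most $2\mu$ with
$f_0\equiv f\pmod{\nn^{2\mu+1}}$, and set
$F=T_0^df_0(T_1/T_0,\dots,T_r/T_0)$. Apply \ref{bertini} to the reduction of $F$,
and lift the resulting element of $V$ to a form $C$ over $A$, again of degree at
most $1$ in $T_0$. Let $Y\subset\PP^r_S$ be defined by $G=F+C$.

The reduction of $G$ is nonzero by \ref{bertini}, so $Y$ is flat over $S$, of
pure relative dimension $n$. By the same lemma and the Jacobian criterion, $Y/S$
is smooth along $Y_s-\{y\}$.

The polynomial $g=G(1,t)$ differs from $f_0$ only by terms of degrees $2\mu+1$
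and $2\mu+2$. Hence $y\in Y$, and by \ref{jet} the henselization $P/(g)$ of
$\OO_{Y,y}$ is $A$-isomorphic to $R$. The pointed $S$-schemes $(Y,y)$ and $(X,x)$
thus have a common \'etale neighbourhood. So $Y$ is regular at $y$, and smooth
over $S$ on a punctured neighbourhood of $y$.

The union of $\{y\}$ and the smooth locus of $Y/S$ is consequently an open set
containing $Y_s$. As $Y$ is proper over the local scheme $S$, this open set is
all of $Y$. Thus $Y-\{y\}$ is smooth over $S$, and $Y$ is regular. \qed

\section{Proof of Theorem \ref{main}}

Let $(X,x)$ be an isolated singularity, which we may assume not smooth at $x$,
and let $(Y,y)$ be given by \ref{model}. By \eqref{mu}, the two have the same
Milnor number. The stalk $(\Phi_X)_x$ is the cone of
\[
\Fl\longrightarrow\RG(\Spec R\times_S\bar\eta,\Fl),
\]
with the Galois group acting through $\bar\eta$ \cite[XIII, 2.1]{SGA7}. It too
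depends only on the $A$-algebra $R$, so $(\Phi_X)_x\simeq(\Phi_Y)_y$
equivariantly. By the local acyclicity of smooth morphisms, $\Phi_Y$ vanishes
outside $y$. Hence
\[
\dimtot\,(\Phi_X)_x=\dimtot\,(\Phi_Y)_y=\Art(Y/S).
\]
On the other hand, \ref{chern} gives
\[
\mu(X/S,x)=\mu(Y/S,y)=\deg{c_{n+1}}^Y_{Y_s}(\Omega^1_{Y/S}).
\]
The Deligne--Milnor formula for $(X,x)$ is therefore equivalent to Bloch's
formula for the hypersurface $Y$. \qed

\end{document}
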